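# The small braiding of a quantum group from highest weight vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke, Runkel and Schomerus proved that finite-dimensional type 1 modules of a quantum group braid with arbitrary weight modules of the unrolled quantum group. Their proof imports the existence and the coproduct identities of the $R$-matrix. We give a short proof that assumes neither. On a Verma module the braiding is given by a single highest weight vector. Intersecting two subspaces then produces the $R$-matrix, and the hexagon reduces to $q^{(\lambda,\mu+\nu)}=q^{(\lambda,\mu)}q^{(\lambda,\nu)}$. We also give a direct proof of their second theorem, on quantum moment maps, valid for every small braiding.

## 1. Introduction

### Setting and statement

Let $\mathfrak g$ be a complex semisimple Lie algebra with weight lattice $P$, dominant weights $P^+$ and positive root cone $Q^+$. Let $q\in\mathbb C^\times$ not be a root of unity, and fix $\log q$. The unrolled quantum group $\mathbf U=U_q^H\mathfrak g$ [Ru, Def. 3.1] is generated by the usual generators $E_i,F_i,K_i^{\pm1}$ of $U_q\mathfrak g$ and by primitive elements $H_i$. We have
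$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i .$$
The $E_i$ generate $\mathbf U^+=\bigoplus_{\beta\in Q^+}\mathbf U^+_\beta$, and the $F_i$ generate $\mathbf U^-=\bigoplus_{\beta\in Q^+}\mathbf U^-_{-\beta}$. For $\beta=\sum n_i\alpha_i$ put $K_\beta=\prod K_i^{n_i}$.

Let $\mathcal D$ be the category of all weight modules $X=\bigoplus_{\lambda\in\mathfrak h^*}X_\lambda$. Here $H_i$ acts on $X_\lambda$ by $\lambda(H_i)$, and $K_i$ acts by $q^{(\alpha_i,\lambda)}$. No finiteness is assumed. We write $|x|$ for the weight of $x$.

Let $\mathcal C$ be the category of finite-dimensional type 1 modules of $U_q\mathfrak g$. As $q$ is not a root of unity, the eigenvalues of the $K_i$ determine a weight $\lambda\in P$. Letting $H_i$ act by $\lambda(H_i)$ therefore makes $\mathcal C$ a full monoidal subcategory of $\mathcal D$.

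A *small braiding* [FRS, §2.3] is a natural family of isomorphisms $\sigma_{X,Y}:X\otimes Y\to Y\otimes X$, defined when $X$ or $Y$ lies in $\mathcal C$, such that
$$\sigma_{X,Y\otimes Z}=(1\otimes\sigma_{X,Z})(\sigma_{X,Y}\otimes 1)\qquad\text{if }X\in\mathcal C\text{ or }Y,Z\in\mathcal C,\tag{H1}$$
$$\sigma_{X\otimes Y,Z}=(\sigma_{X,Z}\otimes 1)(1\otimes\sigma_{Y,Z})\qquad\text{if }Z\in\mathcal C\text{ or }X,Y\in\mathcal C.\tag{H2}$$
These are the four hexagons of [FRS]. The two families $\overrightarrow\sigma$ and $\overleftarrow\sigma$ used there are the cases $X\in\mathcal C$ and $Y\in\mathcal C$.

Let $s$ be the flip. Let $\Phi=q^{\sum d_i(A^{-1})_{ij}H_i\otimes H_j}$, where $A$ is the Cartan matrix and $d_i=(\alpha_i,\alpha_i)/2$. Thus $\Phi$ acts on $X_\lambda\otimes Y_\mu$ by $q^{(\lambda,\mu)}$. An *$R$-matrix* is a series
$$R=\sum_{\beta\in Q^+}R_\beta,\qquad R_\beta\in\mathbf U^+_\beta\otimes\mathbf U^-_{-\beta},\qquad R_0=1\otimes1,$$
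such that $s\Phi R:X\otimes Y\to Y\otimes X$ is a module map for all $X,Y\in\mathcal C$. The order of the two legs is dictated by the coproduct.

**Theorem A.** *There is exactly one $R$-matrix, and $\sigma=s\Phi R$ is a small braiding on $\mathcal C\subset\mathcal D$.*

The series used in [FRS] is that of [KS, Thm. 8.18], written out in the present conventions in [HK, §2.2.3]. It is an $R$-matrix in the above sense. By uniqueness, Theorem A therefore contains the main theorem [FRS, Thm. 1.1], formulas included. This comparison only matches notation: our proof uses no previously constructed $R$-matrix.

### Previous proofs

The $R$-matrix is due to Drinfeld [Dr]. The proof in [FRS] adapts [KS, Prop. 8.19] and takes invertibility and the hexagons from [KS, Thm. 8.18]. The standard proof of that input (see [Ta], [Lu, Ch. 4], [Ja, Chs. 6–7]) has four stages:

1. Construct a Hopf pairing between the Borel subalgebras.
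2. Prove that it is nondegenerate on $\mathbf U^+\times\mathbf U^-$.
3. Express commutators by skew derivations, to show that the canonical element intertwines.
4. Compute the coproducts of this element in dual bases.

Other constructions use root vectors and $q$-exponentials [KR, LS, KT]. Tingley's formula [Ti] is proved by comparison with [KR, LS]. Existence and uniqueness are also the subject of [Ga], which I have not been able to consult. That the $R$-matrix acts on the tensor product of a weight module with a module in category $\mathcal O$ is noted, for example, in [AV].

### What is new

The contribution is the proof. It uses none of the four stages above. It also uses no quantum double, root vectors, $\hbar$-adic specialisation or complete reducibility, and it does not assume that $\mathcal C$ is braided. Its only inputs from the theory of quantum groups are the elementary facts (V) and (L) below.

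Two ingredients are familiar. That a braiding is determined by its values on highest weight vectors is observed in [HK, §2.2.3]. Lemma 1 is a variant of the separation argument in [Ja, 5.11]. Here they are used to *construct* $R$ and to prove its identities on all weight modules.

Section 4 treats the second theorem of [FRS] and is independent of Sections 2 and 3.

## 2. Preliminaries

We use the following facts from [Ja, 5.5–5.9]. They rest only on the triangular decomposition, the Serre relations and the representation theory of $U_q\mathfrak{sl}_2$.

**(V)** The Verma module $M(\lambda)$, the universal module generated by a highest weight vector $v_\lambda$ of weight $\lambda$, is free over $\mathbf U^-$ on $v_\lambda$.

**(L)** For $\lambda\in P^+$, the quotient $L(\lambda)=M(\lambda)\big/\sum_i\mathbf U^-F_i^{\lambda(H_i)+1}v_\lambda$ is a finite-dimensional module. The set of weights of any module in $\mathcal C$ is stable under the Weyl group.

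**The intertwining equations.** If $a\in\mathbf U$ has weight $\beta$, evaluation on weight vectors gives
$$\Phi^{-1}(a\otimes1)\Phi=a\otimes K_\beta^{-1},\qquad \Phi^{-1}(1\otimes a)\Phi=K_\beta^{-1}\otimes a.\tag{1}$$
So for a weight-preserving operator $T$ on $X\otimes Y$, the map $s\Phi T$ is a module map if and only if, for all $i$,
$$T\,(E_i\otimes K_i+1\otimes E_i)=(E_i\otimes K_i^{-1}+1\otimes E_i)\,T,\tag{E}$$
$$T\,(F_i\otimes 1+K_i^{-1}\otimes F_i)=(F_i\otimes 1+K_i\otimes F_i)\,T.\tag{F}$$

**Mirror images.** The Chevalley involution $\omega$ exchanges $E_i$ and $F_i$, inverts $K_i$ and negates $H_i$. It is an algebra automorphism that reverses the coproduct. Hence, writing $X^\omega$ for the twist of $X$ by $\omega$, the flip is an isomorphism $(X\otimes Y)^\omega\cong Y^\omega\otimes X^\omega$.

The *mirror image* of a statement is the equivalent statement obtained by twisting all modules and reversing all tensor products. This operation preserves $\mathcal C$, $\mathcal D$ and $\Phi$, and replaces $a\otimes b$ by $\omega(b)\otimes\omega(a)$. It exchanges (E) with (F), and (H1) with (H2).

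## 3. Proof of Theorem A

Put $M=\bigoplus_{\lambda\in P^+}M(\lambda)$.

**Lemma 1.** *Every nonzero element of $\mathbf U^-$ or $\mathbf U^+$ acts nontrivially on a finite-dimensional quotient of some $M(\lambda)$ with $\lambda\in P^+$. In particular, $\mathbf U^+$ acts faithfully on $M$.*

*Proof.* Let $0\neq y\in\mathbf U^-$. By (V), $yv_\lambda\ne0$ in $L(\lambda)$ once every $\lambda(H_i)$ exceeds the degree of $y$. Then $\omega(y)\in\mathbf U^+$ acts nontrivially on $L(\lambda)^\omega$.

Let $w_0$ be the longest element of the Weyl group. By (L), $L(\lambda)$ has a nonzero vector of weight $w_0\lambda$, and all $F_i$ kill it. The submodule it generates has $\lambda$ as a weight, again by (L), so it is all of $L(\lambda)$. Thus $L(\lambda)^\omega$ is a quotient of $M(-w_0\lambda)$. ∎

**Lemma 2.** *Let $X,Y,Z\in\mathcal D$.*

*(a) If $Y$ is generated by a set of vectors $v$, then a module map $Y\otimes X\to Z$ is determined by its values on the vectors $v\otimes x$, $x\in X$.*

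*(b) There is a module map $c_X:M\otimes X\to X\otimes M$ with $c_X(v_\lambda\otimes x)=q^{(\lambda,|x|)}\,x\otimes v_\lambda$.*

*Proof.* As for any Hopf algebra,
$$\operatorname{Hom}_{\mathbf U}(Y\otimes X,Z)=\operatorname{Hom}_{\mathbf U}\bigl(Y,\operatorname{Hom}_{\mathbb C}(X,Z)\bigr),\qquad\text{where } a\cdot f=a_{(1)}\,f\,S(a_{(2)}).$$
This gives (a). For (b), define $f:X\to X\otimes M$ by $f(x)=q^{(\lambda,|x|)}x\otimes v_\lambda$. It raises weights by $\lambda$, and
$$E_if(x)=q^{(\lambda,|x|+\alpha_i)}E_ix\otimes v_\lambda=f(E_ix).$$
Hence $E_i\cdot f=(E_if-fE_i)K_i^{-1}=0$. So $f$ is a highest weight vector of weight $\lambda$, and $v_\lambda\mapsto f$ extends to $M(\lambda)$. ∎

### Step 1. The map $c_X$ involves $X$ only through the action of $\mathbf U^-$ and $\Phi$

Write $c_X=s\Phi T$. Then $T(v_\lambda\otimes x)=v_\lambda\otimes x$, and (F) reads
$$T(F_im\otimes x)=(F_i\otimes1+K_i\otimes F_i)\,T(m\otimes x)-T(K_i^{-1}m\otimes F_ix).$$
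By induction on $r$, every monomial $m=F_{i_1}\cdots F_{i_r}v_\lambda$ satisfies
$$T(m\otimes x)=m\otimes x+\sum_k m_k\otimes y_kx .$$
Here the sum is finite, $y_k\in\mathbf U^-_{-\beta_k}$ with $\beta_k\neq0$, and $|m_k|=|m|+\beta_k$. The $m_k$ and $y_k$ do not depend on $X$ or $x$.

Choose a basis of $M$ consisting of monomials. Since each $\mathbf U^-_{-\beta}$ is finite-dimensional, we obtain
$$T=\sum_\beta T_\beta,\qquad T_\beta\in\operatorname{End}_{\mathbb C}(M)\otimes\mathbf U^-_{-\beta},\qquad T_0=1.$$
Each $T_\beta$ is independent of $X$ and raises the weight of the first factor by $\beta$. The sum is finite on each vector.

### Step 2. Construction of $R$

Let $N=M^\omega$. The mirror image of Step 1 gives elements $T'_\beta\in\mathbf U^+_\beta\otimes\operatorname{End}_{\mathbb C}(N)$, with $T'_0=1$ and sum $T'$, such that $s\Phi T':X\otimes N\to N\otimes X$ is a module map for every $X$.

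On $M\otimes N$ we now have two module maps, $s\Phi T$ and $s\Phi T'$. Both $T$ and $T'$ fix every $v_\lambda\otimes n$, the latter because $\mathbf U^+_\beta v_\lambda=0$ for $\beta\ne0$. By Lemma 2(a), the two maps coincide. Comparing weights in the first factor gives $T_\beta=T'_\beta$ on $M\otimes N$.

By Lemma 1 and its mirror image, $\mathbf U^+\subset\operatorname{End}_{\mathbb C}(M)$ and $\mathbf U^-\subset\operatorname{End}_{\mathbb C}(N)$. So, inside $\operatorname{End}_{\mathbb C}(M)\otimes\operatorname{End}_{\mathbb C}(N)\subset\operatorname{End}_{\mathbb C}(M\otimes N)$,
$$R_\beta:=T_\beta=T'_\beta\ \in\ \bigl(\operatorname{End}_{\mathbb C}(M)\otimes\mathbf U^-_{-\beta}\bigr)\cap\bigl(\mathbf U^+_\beta\otimes\operatorname{End}_{\mathbb C}(N)\bigr)=\mathbf U^+_\beta\otimes\mathbf U^-_{-\beta}.$$
Put $R=\sum_\beta R_\beta$ and $\sigma=s\Phi R$. By construction, $R$ is its own mirror image, and $\sigma_{M,X}=c_X$ for every $X\in\mathcal D$.

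### Step 3. The axioms

Suppose that $X$ or $Y$ is finite-dimensional. For weight reasons, only finitely many $R_\beta$ act nontrivially on $X\otimes Y$, and $R-1$ is nilpotent there. So $\sigma_{X,Y}$ is a well-defined linear bijection. It is natural, because module maps preserve weights and commute with $\mathbf U$.

It remains to prove (E) for $R$, and (H1). Their mirror images are (F) and (H2).

*Both hold when the first factor is $M$.* Equation (E) holds because $\sigma_{M,Y}=c_Y$ is a module map. The two sides of (H1) are module maps, and both send
$$v_\lambda\otimes y\otimes z\ \longmapsto\ q^{(\lambda,|y|)}q^{(\lambda,|z|)}\,y\otimes z\otimes v_\lambda .$$
They agree by Lemma 2(a).

*Hence they hold for any first factor $X$.* Separate terms according to the amount $\beta$ by which they raise the weight of the first factor. In (H1), cancel the permutation and the factor $\Phi_{12}\Phi_{13}$, using (1). The two identities become the following, for all $\beta$, where $R_\gamma=0$ for $\gamma\notin Q^+$:
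$$[R_\beta,\,1\otimes E_i]=(E_i\otimes K_i^{-1})R_{\beta-\alpha_i}-R_{\beta-\alpha_i}(E_i\otimes K_i)\qquad\text{on }X\otimes Y,$$
$$(\mathrm{id}\otimes\Delta)R_\beta=\sum_{\gamma+\delta=\beta}(R_\gamma)_{13}\,(1\otimes K_\gamma^{-1}\otimes1)\,(R_\delta)_{12}\qquad\text{on }X\otimes Y\otimes Z.$$
In each case the difference of the two sides has the form $\sum_ke_k\otimes b_k$. Here $(e_k)$ is a basis of $\mathbf U^+_\beta$, and the $b_k$ are operators on $Y$, respectively $Y\otimes Z$, that do not depend on $X$.

This difference vanishes for $X=M$. By Lemma 1, the $e_k$ are linearly independent as operators on $M$. So every $b_k$ is zero, and the difference vanishes for all $X$.

Thus $\sigma$ is a small braiding. In particular, $R$ is an $R$-matrix.

### Step 4. Uniqueness

Let $R'$ be any $R$-matrix, and let $X,Y\in\mathcal C$ be quotients of Verma modules. Both $R$ and $R'$ fix $v\otimes y$ when $v$ is the highest weight vector of $X$. By Lemma 2(a) and comparison of weights, $R_\beta=R'_\beta$ on $X\otimes Y$.

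By Lemma 1, $\mathbf U^+$ and $\mathbf U^-$ act faithfully on the direct sum of all such quotients. Hence $\mathbf U^+\otimes\mathbf U^-$ acts faithfully on its tensor square, and $R=R'$. ∎

## 4. The quantum moment map

The second theorem of [FRS], Theorem 1.2, attaches a quantum moment map to every topologically free $U_\hbar\mathfrak g$-module. It is proved there by computing with $R$-matrices to obtain a half-braided algebra, and then applying a correspondence between half-braided algebras and moment maps. We check the definition directly, for any small braiding. The construction follows the idea of [BBJ, Thm. 1.1(1)], which concerns presentable braided module categories.

Let $\sigma$ be a small braiding on any full monoidal inclusion $\mathcal C\subset\mathcal D$ with $\mathcal C$ rigid. We suppress associators and write tensor products of objects by juxtaposition. Assume, as in [FRS], that the coend $\mathcal L=\int^{U\in\mathcal C}U^*U$ exists in $\mathcal D$ and is preserved by tensoring. Write $i_U:U^*U\to\mathcal L$ for its structure maps. It is an algebra with unit $i_{\mathbf 1}$ and product determined by
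$$m_{\mathcal L}(i_U\otimes i_W)=i_{UW}(\sigma_{U^*U,W^*}\otimes1_W).$$
For $U\in\mathcal C$ and $X\in\mathcal D$ put
$$e_{U,X}=\sigma_{X,U}\sigma_{U,X},\qquad b_{U,X}=(\mathrm{ev}_U\otimes1_X)(1_{U^*}\otimes e_{U,X}):U^*UX\to X,$$
$$t_{U,X}=(\sigma_{X,U^*}^{-1}\otimes1_U)(1_{U^*}\otimes\sigma_{U,X}):U^*UX\to XU^*U.$$
A *quantum moment map* for an algebra $(B,m)$ in $\mathcal D$ is an algebra map $\mu:\mathcal L\to B$ such that, for all $U\in\mathcal C$,
$$m(\mu i_U\otimes1_B)=m(1_B\otimes\mu i_U)\,t_{U,B}.\tag{2}$$

Let $V\in\mathcal D$ have an internal endomorphism algebra $B$, with action $\epsilon:BV\to V$. Thus $g\mapsto\epsilon(g\otimes1_V)$ is a bijection $\mathcal D(X,B)\to\mathcal D(XV,V)$, which we call transposition.

**Theorem B.** *There is a unique morphism $\mu:\mathcal L\to B$ such that $\mu i_U$ has transpose $b_{U,V}$ for all $U\in\mathcal C$. It is a quantum moment map.*

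*Proof.* The maps $b_{U,X}$ are dinatural in $U$, which gives existence and uniqueness of $\mu$. They are also natural in $X$. The hexagons force $\sigma_{\mathbf 1,X}$ and $\sigma_{X,\mathbf 1}$ to be identities, so $\mu$ is unital. Naturality of $\sigma_{X,-}$ with respect to $\mathrm{ev}_U$, together with (H1), gives
$$(\mathrm{ev}_U\otimes1_X)(1_{U^*}\otimes\sigma_{X,U})=(1_X\otimes\mathrm{ev}_U)(\sigma_{X,U^*}^{-1}\otimes1_U).\tag{3}$$

*Condition (2).* The hexagons give $e_{U,BV}=(\sigma_{B,U}\otimes1_V)(1_B\otimes e_{U,V})(\sigma_{U,B}\otimes1_V)$. By (3), it follows that $b_{U,BV}=(1_B\otimes b_{U,V})(t_{U,B}\otimes1_V)$. Naturality of $b_{U,-}$ with respect to $\epsilon$ now reads
$$b_{U,V}(1_{U^*U}\otimes\epsilon)=\epsilon\,(1_B\otimes b_{U,V})(t_{U,B}\otimes1_V).$$
This is the transpose of (2).

*Multiplicativity.* Put $Z=U^*U$ and $b=b_{U,V}:ZV\to V$. The hexagons give $e_{UW,V}=(1_U\otimes\sigma_{V,W})(e_{U,V}\otimes1_W)(1_U\otimes\sigma_{W,V})$. Therefore
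$$\begin{aligned}(\mathrm{ev}_U\otimes1_{WV})(1_{U^*}\otimes e_{UW,V})&=\sigma_{V,W}\,(b\otimes1_W)(1_Z\otimes\sigma_{W,V})\\&=(1_W\otimes b)(\sigma_{Z,W}\otimes1_V)(1_Z\otimes e_{W,V}).\end{aligned}$$
The second equality uses naturality of $\sigma_{-,W}$ with respect to $b$, and (H2). Tensor on the left with $W^*$, compose with $\mathrm{ev}_W\otimes1_V$, and apply (3). The result is
$$b_{UW,V}=b_{U,V}\,(1_Z\otimes b_{W,V})(\sigma_{Z,W^*}^{-1}\otimes1_{WV}).$$
By transposition, $\mu i_{UW}(\sigma_{Z,W^*}\otimes1_W)=m(\mu i_U\otimes\mu i_W)$. Hence $\mu\,m_{\mathcal L}=m(\mu\otimes\mu)$. ∎

In the setting of [FRS, Thm. 1.2], $\mathcal D$ is the category of topologically free $U_\hbar\mathfrak g$-modules with its braiding $s\mathcal R$, and $\mathcal C$ consists of those of finite rank. Then $B=\operatorname{End}_{\mathbb C[[\hbar]]}(V)$ and
$$\mu i_U(f\otimes u)(v)=(f\otimes1)\bigl(\mathcal R_{21}\mathcal R\,(u\otimes v)\bigr).$$
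This is the map of [FRS, §3.3], so Theorem B contains their theorem.

Theorem B also applies at numerical $q$, a case for which [FRS] do not construct moment maps.

**Corollary.** *In the setting of Theorem A, let $V$ be any weight module. Let $B\subset\operatorname{End}_{\mathbb C}(V)$ be the span of the linear maps that shift weights by a constant. Then $B$ has a canonical quantum moment map.*

*Proof.* Colimits of weight modules are computed on the underlying vector spaces, so $\mathcal L$ exists and is preserved by tensoring. The algebra $B$ is the largest weight submodule of $\operatorname{End}_{\mathbb C}(V)$. By the adjunction in Lemma 2, it is the internal endomorphism algebra of $V$. Apply Theorems A and B. ∎

## References

- [AV] A. Appel, B. Vlaar, *Tensor K-matrices for quantum symmetric pairs*, arXiv:2402.16676.
- [BBJ] D. Ben-Zvi, A. Brochier, D. Jordan, *Quantum character varieties and braided module categories*, Selecta Math. 24 (2018), 4711–4748.
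- [Dr] V. Drinfeld, *Quantum groups*, Proc. ICM Berkeley 1986, 798–820.
- [FRS] T. Franke, I. Runkel, V. Schomerus, *Braided module categories from small braidings*, arXiv:2611.16900.
- [Ga] D. Gaitsgory, *Existence and uniqueness of the R-matrix in quantum groups*, J. Algebra 176 (1995).
- [HK] I. Heckenberger, S. Kolb, *De Rham complex for quantized irreducible flag manifolds*, arXiv:math/0307402.
- [Ja] J. C. Jantzen, *Lectures on Quantum Groups*, AMS, 1996.
- [KR] A. N. Kirillov, N. Reshetikhin, *q-Weyl group and a multiplicative formula for universal R-matrices*, Comm. Math. Phys. 134 (1990), 421–431.
- [KS] A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.
- [KT] S. Khoroshkin, V. Tolstoy, *Universal R-matrix for quantized (super)algebras*, Comm. Math. Phys. 141 (1991), 599–617.
- [LS] S. Levendorskii, Ya. Soibelman, *Some applications of the quantum Weyl groups*, J. Geom. Phys. 7 (1990), 241–254.
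- [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [Ru] M. Rupert, *Categories of weight modules for unrolled restricted quantum groups at roots of unity*, arXiv:1910.05922.
- [Ta] T. Tanisaki, *Killing forms, Harish-Chandra isomorphisms, and universal R-matrices for quantum algebras*, Int. J. Mod. Phys. A 7, Suppl. 1B (1992), 941–961.
- [Ti] P. Tingley, *A formula for the R-matrix using a system of weight preserving endomorphisms*, Represent. Theory 14 (2010), 435–445.
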